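\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On approximating Gaussian networks with many sources\\ by discrete superposition networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anand and Kumar proved that the discrete superposition model has
the same capacity as a Gaussian relay network with one source and
one destination, up to a constant independent of the channel gains.
They asked for an extension to several sources and destinations. We
answer with a counterexample and an approximation theorem.

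In general there is no such extension. On a fixed acyclic graph with
multiple unicast traffic, the gap between the two capacity regions
can grow as a power of $\log \mathrm{SNR}$.

The extension does hold, for every unicast or multicast traffic
pattern, when the channel magnitudes are reciprocal. It also holds
when the link strengths in decibels are comparable, and for arbitrary
gains when all messages start at one node.

As a corollary, the edge removal problem of network coding has a
negative answer. Deleting an edge of capacity $\lambda$ from a fixed
wireline network can cost more than any constant multiple of $\lambda$.
\end{abstract}

\section{Introduction}

A deterministic model is most useful when the capacity region of the
Gaussian network is unknown, since it removes the noise from a problem
that is still to be solved. The discrete superposition model first
appeared in \cite{BT}. Anand and Kumar \cite[Thm.~IV.1]{AK1} showed
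that it approximates every relay network with one source-destination
pair within a bounded gap, and posed the case of multiple sources and
destinations as a challenge. In \cite{AK2} they obtained a gap of
$O(M\log M)$ for $M$ nodes, and also treated a single multicast and
one-hop interference networks. The truncated model of \cite{ADT} has
a gap linear in $M$ for one source-destination pair, and independent
messages from one source were treated in \cite{KRV}. In all these
cases either there are no relays or the cut-set bound is nearly tight.
For multiple unicast in certain reciprocal networks, \cite{KV} gives
approximations within a multiplicative factor.

\subsection{Our results}

We allow any number of relays and messages, and compare entire
capacity regions. We first show that the gap can be unbounded on a
fixed graph (Theorem~\ref{thm:neg}). The counterexample has a weak
one-way link between two nodes that are otherwise tied together by
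very strong links. The two models differ by less than a third of a
bit on this link, and that fraction can be worth arbitrarily many
bits elsewhere.

We then show that such an imbalance is the only obstruction. The gap
is bounded in terms of the number of nodes and a parameter $\rho$
measuring the imbalance, whatever the traffic. Reciprocal networks
have $\rho=1$. No condition on the gains is needed if all messages
start at one node, so this result (Theorem~\ref{thm:pos}) contains the
theorem of \cite{AK1}. The proof emulates an arbitrary code and needs
no description of either capacity region.

The counterexample also answers the edge removal question of Ho,
Effros and Jalali \cite{HEJ,JEH} (Corollary~\ref{cor:edge}).

\section{Preliminaries}

\subsection{Model}

There are $M\ge2$ full-duplex nodes and complex gains $h_{ij}$, with
$h_{ii}=0$. A pair $(i,j)$ with $h_{ij}\neq0$ is a \emph{link}. In
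the Gaussian network every node has average power at most $1$, and
\[
 y_j=\sum_i h_{ij}x_i+z_j ,
\]
where the $z_j$ are independent white $\mathcal{CN}(0,1)$ noises.
Logarithms are to base $2$.

Let $[w]$ be obtained by rounding the real and imaginary parts of $w$
toward zero, and $\lfloor w\rfloor$ by rounding them down. Let $n$ be
the largest of $0$ and the numbers
$\lfloor\log|\mathrm{Re}\,h_{ij}|\rfloor$,
$\lfloor\log|\mathrm{Im}\,h_{ij}|\rfloor$. The discrete superposition
network of \cite{AK1} has inputs with real and imaginary parts in
$\{0,2^{-n},\dots,1-2^{-n}\}$, and outputs
\[
 y_j=\sum_i\big[[h_{ij}]\,x_i\big].
\]

A \emph{traffic pattern} is a finite list of independent uniform
messages, each with a source node and a nonempty set of destinations.
It is \emph{multiple unicast} if each message has one destination.
Let $\cC_G$ and $\cC_D$ be the closed capacity regions of the two
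networks for vanishing average error probability. Write
$(\bR-\kappa)^+$ for the vector with entries $\max\{R_a-\kappa,0\}$.
The \emph{gap} is the least $\kappa\ge0$ such that, whenever $\bR$
lies in one of the two regions, $(\bR-\kappa)^+$ lies in the other.

\subsection{Wireline networks}

We also use acyclic networks of noiseless \emph{pipes}. A pipe has one
tail and any number of heads. In a code of length $N$, a pipe of
capacity $c$ carries the same $Nc$ bits to all its heads. Scaling all
capacities by a common factor scales the capacity region by that
factor, as one sees by rescaling $N$.

\subsection{An inequality for nearly common information}

The following step underlies the non-Shannon inequalities of
\cite{ZY,MMRV}.

\begin{lem}\label{lem:zy}
If the tuple $V$ contains $P,P^*,Z$, then for any random variable $G$,
\[
 I(G;V|Z)\le I(G;V|P)+I(G;V|P^*)+I(P;P^*|Z).
\]
\end{lem}
\begin{IEEEproof}
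We have $I(G;V|Z)=I(G;P|Z)+I(G;V|P,Z)$ and
$I(G;P|Z)\le I(P;P^*|Z)+I(G;V|P^*,Z)$. Conditioning on a larger part
of $V$ can only decrease $I(G;V|\cdot)$.
\end{IEEEproof}

\section{Unbounded capacity difference with many sources}\label{sec:neg}

\begin{thm}\label{thm:neg}
There are a directed acyclic graph, a multiple unicast traffic pattern
and a constant $\alpha>0$ with the following property. For every
sufficiently large $n$, the links can be given gains in
$\{2,4,\dots,2^n\}$ so that the gap is at least $n^{\alpha}$.
\end{thm}

The idea is as follows. Two nodes must output the same long row of a
table. Each computes the address of the row, and the two addresses
rarely differ. A thin link suffices to correct the address. Without
it, each disagreement costs a whole row. The difficulty is to prove
that no other code avoids this cost. We do so with an information
inequality, and then build a network that enforces its hypotheses.

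\subsection{An information inequality}

Let $V$ be a tuple of finite random variables that includes
\[
 X,\ Y,\ U,\ U^*,\ Z_U,\ P',\quad P_0,\dots,P_8,\quad
 P_0^*,\dots,P_7^*,\quad Z_0,\dots,Z_7,\quad J_1,\dots,J_8 .
\]
Put $Z=(Z_0,\dots,Z_7,J_1,\dots,J_8)$ and $Q_l=(J_{l+1},P_{l+1})$.
Put $A_0=Y$, $B_1=(X,Y,P_1)$, and
\[
 A_l=(B_l,P_l^*),\qquad B_{l+1}=(A_l,Q_l)\qquad(1\le l\le7).
\]
The \emph{defect} $\gamma$ of $V$ is the largest of the following
quantities, where $0\le l\le7$:
\begin{gather*}
 I(U;U^*|Z_U),\qquad I(P_1,Y;Z_U),\qquad H(P_1|P')+H(P'|P_1),\\
 I(P_l;P_l^*|Z_l),\qquad I(Q_l;A_l|P_l),\qquad I(Q_l;A_l|P_l^*),\qquad
 H(P_{l+1}|P_l,J_{l+1}).
\end{gather*}

\begin{prop}\label{prop:ineq}
Suppose that $X$ and $Y$ are independent, that $U,U^*$ are functions
of $X$, and that $P_0,P_0^*$ are functions of $Y$. Suppose also that
$P_1$ and a further variable $F$ are functions of $(U,Y)$, and that
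$P'$ is a function of $(U^*,Y,F)$. Then for all integers $s,T\ge1$,
\begin{equation}\label{eq:main}
 H(P_8|Z)\le 28s\gamma+\frac{T\gamma}{s^7}+\frac{2H(U)}{T}+8T\,H(F).
\end{equation}
\end{prop}

The proof uses the conditionally independent copies of Zhang and Yeung
\cite{ZY}. Iterating such copies to obtain a family of inequalities in
a fixed set of variables is due to Mat\'u\v{s} \cite{Mat}; see also
\cite{KR}. What matters in \eqref{eq:main} is that the weight on
$\gamma$ can be far smaller than $T$.

\begin{IEEEproof}
We construct a copy $G$ of $P_1$ that is close to $P_1$ and nearly
independent of $V$ given $Z$. We then show that every such variable is
far from $P_1$ unless $H(P_8|Z)$ is small.

\emph{Step 1: a random walk.}
Write $P_1=f(U,Y)$ and $\bar Y=(Y,F)$. Extend $U_0=U$, $U_0^*=U^*$ to
a sequence $U_0,U_0^*,U_1,U_1^*,\dots$. Each new term is drawn given
only the preceding term and $\bar Y$, so that every adjacent pair,
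together with $\bar Y$, has the law of $(U,U^*,\bar Y)$. Given
$\bar Y$, the sequence $(U_t)$ is a stationary reversible Markov chain.

Since $Y$ is independent of $(U,U^*)$, both $I(U;\bar Y|U^*)$ and
$I(U^*;\bar Y|U)$ are at most $H(F)$. Hence each term adds at most
$H(F)$ to the information that the preceding terms carry about
$\bar Y$. By the chain rule, for $t\ge1$,
\[
 I(U_t;\bar Y|U)\le2tH(F),\qquad I(U_t;\bar Y|U^*)\le2tH(F).
\]
Let $g(t)=I(U_0;U_t|\bar Y)$. As $0\le g\le H(U)$, we can fix
$1\le t\le T$ with $g(t-1)-g(t)\le H(U)/T$. By data processing,
\[
 I(U_t;U^*|U,\bar Y)=I(U_t;U^*|\bar Y)-g(t)\le g(t-1)-g(t).
\]
Since $U_t$ is independent of $V$ given $(U^*,\bar Y)$, we get
\[
 I(U_t;V|U^*)\le2TH(F),\qquad I(U_t;V|U)\le2TH(F)+H(U)/T .
\]
Lemma~\ref{lem:zy} now gives
\begin{equation}\label{eq:eta}
 I(P_1,Y;U_t)\le I(P_1,Y;Z_U)+I(U_t;V|Z_U)\le
 \eta:=2\gamma+4TH(F)+H(U)/T .
\end{equation}

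\emph{Step 2: the copy.}
Draw $\tilde U$ from the law of $U_t$ given $(U,Y)$, conditionally
independently of $V$, and put $G=f(\tilde U,Y)$. Along the walk,
evaluate the functions defining $P_1$ and $P'$ alternately. Adjacent
values have the law of $(P_1,P')$, so the triangle inequality for
conditional entropy gives
\begin{equation}\label{eq:close}
 H(P_1|G)\le T\gamma .
\end{equation}
By reversibility and \eqref{eq:eta},
$I(G;V|Y)=I(G;U|Y)=I(P_1;U_t|Y)\le\eta$. Also $(G,Y)$ has the law of
$(P_1,Y)$, and $P_0$ is a function of $Y$. Therefore
\[
 I(G;V|P_0)=I(G;Y|P_0)+I(G;V|Y)\le\gamma+\eta ,
\]
and the same holds with $P_0^*$ in place of $P_0$. By
Lemma~\ref{lem:zy},
\begin{equation}\label{eq:indep}
 I(G;V|Z)\le I(G;V|Z_0)\le3\gamma+2\eta .
\end{equation}

\emph{Step 3: such a copy is far away.}
We claim that for $1\le l\le8$, and every $G$ that is independent of
$V$ given $B_l$,
\begin{equation}\label{eq:far}
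 H(P_l|G)\ge s^{8-l}\big(H(P_8|Z)-I(G;V|Z)-3(8-l)s\gamma\big).
\end{equation}
For $l=8$ this follows from $H(P_8|G)\ge H(P_8|G,Z)$.

Assume the claim for $l+1$. Draw $Q^1,\dots,Q^s$ from the law of $Q_l$
given $A_l$, conditionally independently of each other and of $(V,G)$.
Then $I(Q^j;V|P_l)=I(Q_l;A_l|P_l)\le\gamma$, and likewise for $P_l^*$.
So $I(Q^j;V|Z)\le3\gamma$ by Lemma~\ref{lem:zy}.

Put $G_j=(G,Q^1,\dots,Q^{j-1},J_{l+1})$. This is independent of $V$
given $B_{l+1}$. Its components are independent given $V$, and
$J_{l+1}$ is part of $Z$, so
\[
 I(G_j;V|Z)\le I(G;V|Z)+3(s-1)\gamma .
\]
Given $(A_l,G,Q^1,\dots,Q^{j-1})$, the variables $Q^j$ and $Q_l$ have
the same law. Thus
\begin{align*}
 H(P_l|G)&\ge I(P_l;Q^1,\dots,Q^s|G)
 =\sum_{j=1}^sI(P_l;Q_l|G,Q^1,\dots,Q^{j-1})\\
 &\ge\sum_{j=1}^sI(P_l;P_{l+1}|G_j)
 \ge\sum_{j=1}^s\big(H(P_{l+1}|G_j)-\gamma\big).
\end{align*}
Applying the claim for $l+1$ to each $G_j$ proves \eqref{eq:far}.

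The variable $G$ of Step 2 is independent of $V$ given $B_1$. Combining
\eqref{eq:far} for $l=1$ with \eqref{eq:close} and \eqref{eq:indep}
gives $H(P_8|Z)\le T\gamma/s^7+21s\gamma+3\gamma+2\eta$, which implies
\eqref{eq:main}.
\end{IEEEproof}

\subsection{A distribution with small defect}

We use one construction repeatedly. Let $P$ be uniform on
$\mathbb F_2^{\nu}$, let $\iota$ be a uniform position, and let $\tau$
be a uniform bit. Let $\Delta,\Delta'$ have i.i.d.\ Bernoulli$(p)$
entries, with $p\le1/4$. All of these are independent. With $e_\iota$
the unit vector at $\iota$, put
\begin{equation}\label{eq:hide}
 P^*=P+\Delta+\Delta',\qquad Z_P=P+\Delta+\tau e_\iota .
\end{equation}

\begin{lem}\label{lem:hide}
The pair $(\iota,P(\iota))$ is independent of $Z_P$, and
$I(P;P^*|Z_P)\le2/(\nu p^2)$.
\end{lem}
\begin{IEEEproof}
The first claim holds because $\tau$ masks the entry $P(\iota)$. For
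the second, note that $Z_P$ is independent of
$(P+Z_P,P^*+Z_P)=(\Delta+\tau e_\iota,\Delta'+\tau e_\iota)$. So
$I(P;P^*|Z_P)$ is at most the divergence of the law of this pair from
the product law of $(\Delta,\Delta')$. Under the product law, the
likelihood ratio $\Lambda$ is an average of $\nu$ independent terms,
each with mean $1$ and values in $[0,p^{-2}]$. By Jensen's inequality
the divergence is at most
$\log\mathbb E\Lambda^2\le\log(1+1/(\nu p^2))$.
\end{IEEEproof}

Let $\delta$ be a sufficiently small power of $1/2$. Put $\nu_8=1$
and, for $l=7,\dots,0$,
\[
 p_l=\Big(\frac{\delta}{4\nu_{l+1}}\Big)^2,\qquad
 \nu_l=\frac{2}{\delta p_l^2}.
\]
All these numbers are powers of $2$, and
$r:=\log(\nu_0/\nu_1)=O(\log(1/\delta))$.

\emph{The address.} Take $r$ independent instances of \eqref{eq:hide}
with $\nu=\delta^{-6}$ and $p=\delta^2$. Let $U$, $U^*$ and $Z_U$
collect their words $P$, $P^*$ and $Z_P$. Let $J_1$ collect the $r$
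selected bits $P(\iota)$.

\emph{The table.} Let $P_0$ be an independent uniform word of length
$\nu_0$. Cut $P_l$ into blocks of length $\nu_{l+1}$, and let $P_{l+1}$
be the block with index $J_{l+1}$. Here $J_2,\dots,J_8$ are fresh
uniform indices. For $0\le l\le7$, obtain $P_l^*$ and $Z_l$ from $P_l$
by \eqref{eq:hide}. Use $p=p_l$ and fresh $\Delta,\Delta',\tau$, and
let $\iota=(J_{l+1},\dots,J_8)$ be the position of the bit $P_8$ in
$P_l$. Finally put $P'=P_1$.

\emph{The seeds.} Generate everything from three independent uniform
bit strings. The string $X$ generates $U$ and its noise vectors. The
string $Y$ generates the $r$ positions in the address, the word $P_0$,
and the noise vectors of $P_0$. The string $\Omega$ generates the rest,
including all bits $\tau$.

From now on $V$ consists of the variables listed before
Proposition~\ref{prop:ineq} and $\Omega$. Their number does not depend
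on $\delta$. We write $\bar H$ for entropy under the distribution just
described.

\begin{lem}\label{lem:example}
This distribution has defect at most $\delta$. Moreover
\[
 \bar H(P_8|Z)=1,\qquad \bar H(U)\le\delta^{-7},\qquad
 \bar H(J_1|U^*,Y)\le\delta/2,\qquad \bar H(V)\le\delta^{-O(1)}.
\]
\end{lem}
\begin{IEEEproof}
Lemma~\ref{lem:hide} gives $I(U;U^*|Z_U)\le2r\delta^2\le\delta$ and
$I(P_l;P_l^*|Z_l)\le\delta$. It also shows that $(Y,J_1)$, which
determines $P_1$, is independent of $Z_U$.

The index $J_{l+1}$ is independent of $A_l$, and $P_{l+1}$ is a
function of $(P_l,J_{l+1})$. Hence $I(Q_l;A_l|P_l)=0$. The binary
entropy function satisfies $h_2(x)\le2\sqrt x$, so
\[
 I(Q_l;A_l|P_l^*)\le\bar H(P_{l+1}|P_l^*,J_{l+1})
 \le\nu_{l+1}h_2(2p_l)\le\delta .
\]
The remaining terms of the defect are zero.

Flipping the entry of $P_0$ at $(J_1,\dots,J_8)$, together with the
eight bits $\tau$ of the table, changes $P_8$ and preserves both $Z$
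and the distribution. So $\bar H(P_8|Z)=1$. Next,
$\bar H(J_1|U^*,Y)\le r\,h_2(2\delta^2)=O(\delta^2\log^2(1/\delta))$.
The other two bounds follow from the lengths of the words.
\end{IEEEproof}

\subsection{A wireline network that enforces the entropies}

The network adapts the entropy tests of Chan and Grant \cite{CG} and
the reduction to unicast of Dougherty and Zeger \cite{DZ}. A pipe is
\emph{fed by} a list of pipes if its tail is a new node that hears
exactly those pipes. Every message starts at its own node, which hears
nothing and has one outgoing pipe. The nominal capacity of that pipe
is the rate of the message.

\begin{enumerate}
\item There are three messages $W=(W_X,W_Y,W_\Omega)$, of rates
$\bar H(X),\bar H(Y),\bar H(\Omega)$. Their pipes are named
$X,Y,\Omega$. Every other variable $v$ of $V$ also names a pipe, of
nominal capacity $\bar H(v)$. There is one more pipe, the \emph{thin
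pipe} $F$. The pipes $U,U^*$ are fed by $X$, and $P_0,P_0^*$ by $Y$.
The pipes $P_1,F$ are fed by $U,Y$, and $P'$ by $U^*,Y,F$. The
remaining ones are fed by $X,Y,\Omega$.

\item For each $S\subseteq V$, a pipe $D_S$ of nominal capacity
$\bar H(V|S)$ is fed by $X,Y,\Omega$. A sink that hears $S,D_S$
demands $W$.

\item For each $v\in V$ and $S\subseteq V$ there is a new message $K$
of rate $\bar H(v)$. A pipe $E$ of nominal capacity $\bar H(v)$ is fed
by $K,v$. A pipe $D$ of nominal capacity $\bar H(v|S)$ is fed by
$X,Y,\Omega$. A sink that hears $E,S,D$ demands $K$. A sink that hears
$E,K,D_{\{v\}}$ demands $W$.

\item The demands for $W$ are now replaced by unicast demands. Let
$\Sigma_1,\dots,\Sigma_q$ be the lists of pipes heard by the sinks
demanding $W$. For each of the three messages $W_a$, let $E_0$ be its
pipe. Add messages $K_1,\dots,K_q$ and pipes $E_1,\dots,E_q$, whose
rates and nominal capacities equal the rate of $W_a$. The pipe $E_j$ is
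fed by $E_{j-1},K_{j-1},K_j$, with $K_0$ absent. The destination of
$K_j$ hears $E_j,\Sigma_j$. The only destination of $W_a$ hears
$E_q,K_q$.
\end{enumerate}

The graph is acyclic and does not depend on $\delta$. Let $\bR$ be the
vector of rates. Let $\bc$ be the vector of nominal capacities of the
pipes other than $F$, each increased by $\delta$. All their entries are
at most $\delta^{-b}$ for a constant $b$. Write $\cC(\bc',x)$ for the
capacity region when $F$ has capacity $x$ and the other pipes have
capacities $\bc'$.

\begin{prop}\label{prop:wire}
There is $c_0>0$ such that, for all sufficiently small $\delta$:
\begin{enumerate}
\item[(a)] $\bR\in\cC(\bc,\delta)$;
\item[(b)] if $\eps\ge\delta$ and
$(\bR-\eps)^+\in\cC(\bc+\eps,\delta^8)$, then
$\eps\ge c_0\delta^{7/8}$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
(a) Regard $W$ as $N$ independent samples of the seeds. Each pipe $v$
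carries the compressed sequence of samples of $v$. The pipe $F$ carries
a Slepian--Wolf bin index of the samples of $J_1$. This suffices to
produce $P'=P_1$, since $\bar H(J_1|U^*,Y)\le\delta/2$. The pipes $D_S$
and $D$ carry bin indices of the seeds and of $v$, respectively. The
pipe $E$ carries the modulo-two sum of $K$, padded with zeros, and the
content of $v$. Finally $E_j=W_a\oplus K_j$.

(b) Take a long code with small error probability. Identify each pipe
with its content, and divide entropies by the block length. We absorb
the terms from Fano's inequality into $O(\eps)$. The implied constants
depend only on the graph.

In item 4, let $K'$ collect the added messages other than $K_j$. From
$(E_j,\Sigma_j,K')$ one can decode $K_j$, compute
$E_{j+1},\dots,E_q$, and decode $W_a$. Since $K_j$, $K'$ and
$(W_a,\Sigma_j)$ are independent,
\[
 H(K_j)+H(W_a|\Sigma_j)=H(K_j,W_a|\Sigma_j,K')\le H(E_j)+O(\eps).
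\]
So $H(W|\Sigma_j)=O(\eps)$ for every $j$. Item 2 then gives
\begin{equation}\label{eq:lower}
 H(S)\ge H(W)-H(D_S)-O(\eps)\ge\bar H(S)-O(\eps).
\end{equation}
In item 3, the second sink gives
$H(E|K)\ge H(W)-H(D_{\{v\}})-O(\eps)\ge\bar H(v)-O(\eps)$. As $E$ is a
function of $(v,K)$, we have $H(v|E,K)=H(v)-H(E|K)=O(\eps)$. The first
sink decodes $K$, which is independent of $(v,S,D)$. Hence
\[
 H(K)+H(v|S,D)=H(K,v|S,D)\le H(E)+O(\eps).
\]
It follows that $H(v|S)\le H(D)+O(\eps)\le\bar H(v|S)+O(\eps)$. With the
chain rule and \eqref{eq:lower}, we obtain
\[
 H(S)=\bar H(S)+O(\eps)\qquad\text{for all }S\subseteq V .
\]
By Lemma~\ref{lem:example}, the code therefore has
$H(P_8|Z)\ge1-O(\eps)$ and defect at most $C\eps$, for a constant $C$.

The wiring in item 1 makes the hypotheses of
Proposition~\ref{prop:ineq} hold exactly. We may assume
$\eps\le\delta^{7/8}$. Take $T=8\delta^{-7}$ and
$s=\lfloor1/(112C\eps)\rfloor$ in \eqref{eq:main}. Since
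$H(F)\le\delta^8$, we get, as $\delta\to0$,
\[
 1\le\tfrac14+O(\eps^8\delta^{-7})+\tfrac14+o(1).
\]
This proves (b).
\end{IEEEproof}

\subsection{Counterexample to bounded gap approximation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:neg}]
Let the wireline network have $m$ pipes. Replace each pipe $e$ by two
relays $a_e,b_e$. Join the tail of $e$ to $a_e$ with gain $2^n$, join
$a_e$ to $b_e$ with gain $2^{k_e}$, and join $b_e$ to each head of $e$
with gain $2^n$. Here $k_F=1$, and the other $k_e$ are positive
integers forming a vector $\mathbf k$. We claim that if
$n\ge m(1+\max_ek_e)$, then
\begin{equation}\label{eq:embed}
 \cC(2\mathbf k,\log5)\subseteq\cC_G,\qquad
 \cC_D\subseteq\cC(2\mathbf k,2).
\end{equation}

In the Gaussian network, $(a_e,b_e)$ is free of interference and has
capacity $\log(1+4^{k_e})$. Let the other links belonging to $e$ be
active for a fraction $1/m$ of the time, one pipe at a time. They are
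then free of interference and support rate $2n/m\ge2k_e+2$. Channel
coding on each link, with pipelining over many blocks, gives the first
inclusion.

In the discrete superposition network, $b_e$ receives at most $4^{k_e}$
different symbols. Its received sequence is a function of the
information at the tail of $e$, and determines everything that $b_e$
transmits. Taking this sequence as the content of $e$ gives the second
inclusion.

Let $\kappa$ be the largest gap among these networks for the given $n$,
and put $\theta=(\log5)/2>1.16$. Scale a wireline network by $2/x$,
apply \eqref{eq:embed} with $k_e=\lceil c'_e/x\rceil$, and scale back.
Provided that $n\ge m(1+\max_ek_e)$, this shows
\begin{equation}\label{eq:shrink}
 \bR'\in\cC(\bc',\theta x)\quad\Longrightarrow\quad
 (\bR'-\kappa x)^+\in\cC(\bc'+x,x).
\end{equation}
Start from $\bR\in\cC(\bc,\delta)$. Apply \eqref{eq:shrink} with
$x=\delta/\theta,\delta/\theta^2,\dots$, stopping as soon as
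$x\le\delta^8$. These values of $x$ sum to less than $7\delta$, and
$n\ge\delta^{-b-9}$ suffices for every step when $\delta$ is small. We
obtain $(\bR-\eps)^+\in\cC(\bc+\eps,\delta^8)$ with
$\eps=7(\kappa+1)\delta$. By Proposition~\ref{prop:wire},
\[
 7(\kappa+1)\ge c_0\,\delta^{-1/8}.
\]
Choose the smallest power $\delta$ of $1/2$ with
$\delta^{-b-9}\le n$. The theorem follows for any
$\alpha<1/(8(b+9))$.
\end{IEEEproof}

All gains in this example are positive integers. The failure is
therefore not caused by phases or by the quantization of the gains.

\section{Approximating balanced networks by discrete superposition networks}
\label{sec:pos}

\subsection{Balanced networks}

The \emph{strength} of a link $(i,j)$ is $\log(2+|h_{ij}|)$. The
strength of a path is that of its weakest link. For $\rho\ge1$, a
network is \emph{$\rho$-balanced} if the following holds whenever $j$
is reachable from $i\ne j$ by a directed path. If $i$ and $j$ are
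joined, ignoring directions, by a path of strength $t$, then some
directed path from $i$ to $j$ has strength at least $t/\rho$.

A network with $|h_{ij}|=|h_{ji}|$ for all $i,j$ is $1$-balanced,
however widely its gains vary. A network whose link strengths are
within a factor $\rho$ of each other is $\rho$-balanced, whatever the
directions of its links. The latter case covers the high SNR limit
with fixed positive exponents on the links.

\begin{thm}\label{thm:pos}
There is an absolute constant $C$ such that the following hold for
every network with $M$ nodes and every traffic pattern.
\begin{enumerate}
\item[(a)] If the network is $\rho$-balanced, the gap is at most
$(C\rho M^6)^M$.
\item[(b)] If all messages have the same source node, the gap is at
most $CM^3\log M$.
\end{enumerate}
\end{thm}

The networks of Theorem~\ref{thm:neg} are $n$-balanced. So for a fixed
large $M$, the worst gap of a $\rho$-balanced network lies between two
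positive powers of $\rho$ as $\rho\to\infty$.

Let $\sS$ be either of the two networks and $\sT$ the other, and fix
$\bR$ in the capacity region of $\sS$. We emulate a code for $\sS$ on
$\sT$ with the help of a few noiseless bits, and then make $\sT$ carry
those bits itself. The nodes may share unlimited randomness. Every
input that we apply to $\sT$ has modulus at most $1$, so this
randomness can be fixed at the end.

We use three known tools: rejection sampling for channel simulation
(see \cite{HJMR}), the linear hashing of K\"orner and Marton \cite{KM},
and the parallel copies of a code used by Koetter, Effros and M\'edard
\cite{KEM}. Langberg and Effros \cite{LE2} pay for extra bits in an
undirected wireline network by time sharing, at a cost proportional to
the ratio of the total capacity to the smallest one. To avoid such a
ratio, we keep strongly coupled groups of nodes working while a weak
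link carries the extra bits.

\subsection{Emulation with side links}

Let $\square=\{w:\ \mathrm{Re}\,w,\ \mathrm{Im}\,w\in[0,1)\}$.

\begin{lem}\label{lem:normal}
In one use of $\sS$, node $i$ can compute from its input $x_i$ a point
$\xi_i\in\square$ and, for each link $(i,j)$, a word $m_{ij}$ in a
prefix-free code, with the following properties. The expected length of
$m_{ij}$ is $O(\log M+|x_i|^2)$. From
$\sum_i\lfloor h_{ij}\xi_i\rfloor$ and the words on its incoming links,
each node $j$ can compute an output, and these outputs have exactly the
joint law prescribed by $\sS$.
\end{lem}
\begin{IEEEproof}
For the discrete superposition network take $\xi_i=x_i$. Let $m_{ij}$
describe $[[h_{ij}]x_i]-\lfloor h_{ij}x_i\rfloor$, a Gaussian integer
of bounded modulus.

For the Gaussian network take $\xi_i=x_i-\lfloor x_i\rfloor$, and put
$f_{ij}=h_{ij}\xi_i-\lfloor h_{ij}\xi_i\rfloor\in\square$. The density
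of $\mathcal{CN}(f_{ij},1/M)$ is at most $2e^2M$ times that of
$\mathcal{CN}(0,2)$. By rejection sampling from a shared i.i.d.\
$\mathcal{CN}(0,2)$ sequence, independent for each link, node $i$
selects a sample $g_{ij}\sim\mathcal{CN}(f_{ij},1/M)$. Its index has
mean $2e^2M$ and takes $O(\log M)$ bits on average to describe. Let
$m_{ij}$ describe this index and $\lfloor x_i\rfloor$. Node $j$ sums
$\lfloor h_{ij}\xi_i\rfloor+g_{ij}+h_{ij}\lfloor x_i\rfloor$ over its
incoming links, and adds independent Gaussian noise to bring the noise
variance to $1$.
\end{IEEEproof}

Let $\Pi$ be a partition of the nodes into \emph{clusters}. A link is
\emph{crossing} if its ends lie in different clusters. A \emph{side
link} of $\Pi$ is an auxiliary noiseless link from $i$ to $j\neq i$,
where $i,j$ lie in one cluster and $j$ is reachable from $i$ in the
network. Below, ``deliver'' means with error probability tending to
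zero as $L\to\infty$, and terms $o(L)$ are omitted.

\begin{lem}\label{lem:cluster}
There are absolute constants $C_0,C_1\ge1$ with the following property.
Let $\rho\ge1$ and $t\ge t_*:=C_0\rho\log M$, and suppose that every
crossing link has strength at most $t$. Then $L$ uses of $\sT$, together
with $C_1MtL$ bits on each side link, deliver $L(\bR-C_1M^2t)^+$ bits of
the messages. Given a crossing link $(u,v)$ of strength at least
$t/\rho$, they can also deliver $tL/\rho$ further bits from $u$ to $v$.
The side links are used in a number of rounds that does not depend on
$L$.
\end{lem}
\begin{IEEEproof}
Let $\mathsf D_\Pi$ be the deterministic network with inputs
$\xi_i\in\square$ and outputs
$\sigma_j=\sum_i\lfloor h_{ij}\xi_i\rfloor$, where $i$ runs over the
cluster of $j$. We first move the code to $\mathsf D_\Pi$, and then
realize $\mathsf D_\Pi$ on $\sT$.

\emph{Step 1: separating the clusters.}
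Fix a code for $\sS$ of large length $N$, with rates close to $\bR$ and
small error probability. Run it as in Lemma~\ref{lem:normal}. Call
$(\lfloor h_{ij}\xi_i\rfloor,m_{ij})$ the \emph{description} of the link
$(i,j)$. By the power constraint, the descriptions of a crossing link
have expected total length $O(tN)$.

Consider a message with its source in a cluster $A$ and a destination
outside $A$. Given the other messages and the shared randomness, all
outputs outside $A$ are determined by the descriptions of the links
leaving $A$. By Fano's inequality this message has rate $O(M^2t)$. We
drop all such messages.

Each cluster $A$ now performs its own run of the code for the whole
network. It uses the true values of the remaining messages that start
in $A$. All other messages, and all random choices, come from the shared
randomness. The nodes of $A$ play their own parts. At each step, a node
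$i\in A$ sends $m_{ij}$ on the side link to each out-neighbor $j\in A$.
It also sends the descriptions of all its outgoing crossing links to
every $j\in A$ reachable from $i$.

A node $j\in A$ can then simulate every node $k\notin A$ from which $j$
is reachable. Indeed, each in-neighbor of $k$ is $j$ itself, or a node
of $A$ that has sent its description to $j$, or another simulated node.
The claim follows by induction on time. So $j$ knows the descriptions of
its incoming crossing links. With $\sigma_j$ and the words $m_{ij}$, it
computes its output. Each side link carries $O(MtN)$ bits on average.

Run $L'=L/N$ independent copies in parallel. By the law of large
numbers, the words of each of the $N$ steps fit into fixed allocations
totaling $O(MtL)$ bits per side link. Encode each message across the
copies with an i.i.d.\ uniform random code. Each destination sees a
memoryless channel, whose mutual information is bounded below by Fano's
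inequality. The error probability therefore vanishes, at a further loss
of rate less than $1$ if the original code was chosen well enough.

\emph{Step 2: realizing $L'$ parallel uses of $\mathsf D_\Pi$.}
Given points $\zeta_i\in\frac12\square$, the nodes can choose inputs to
$\sT$ so that
\[
 \Big|y_j-\sum_ih_{ij}\zeta_i\Big|\le7M+|z_j| .
\]
In the Gaussian network they transmit $\zeta_i$. In the discrete
superposition network, where we set $z_j=0$, they round $\zeta_i$ down
to $n$ bits. Rounding the input, the gain and the product then
contributes at most $4$, $1$ and $\sqrt2$ per link.

Take $\zeta_i=2^{-t-2}\xi_i$. If $(u,v)$ is given, node $u$ adds to this
a codeword $w\in(\frac14\square)^{L'}$ carrying $tL'/\rho$ bits. It also
sends these bits on side links to its out-neighbors in its own cluster,
which subtract the contribution of $w$. Every node $j$ multiplies what
remains by $2^{t+2}$. Crossing links have gain at most $2^t$ in modulus.
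So, with probability tending to one, the result is within root mean
square distance $O(M4^t)$ of the vector $\sigma_j$. By comparing
volumes, this leaves $2^{O(tL')}$ candidates for $\sigma_j$.

Choose a prime $q$ larger than the Euclidean diameter of this ball, with
$\log q=O(t+\log L')$. Distinct candidates are distinct modulo $q$.
Choose a shared uniformly random linear map on $\mathbb F_q^{2L'}$ whose
output has $O(tL')$ bits, with a sufficiently large implied constant.
For each link $(i,j)$ inside a cluster, node $i$ sends the image of the
vector $\lfloor h_{ij}\xi_i\rfloor$ on the side link. Node $j$ adds these
images to get the image of $\sigma_j$. By the union bound this
identifies $\sigma_j$ among the candidates, with probability tending to
one.

Finally, $v$ forms $y_v-2^{-t-2}\sigma_v$. With probability tending to
one, this is within root mean square distance $C_2M$ of $h_{uv}w$, for
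an absolute constant $C_2$. Choose the codebook for $w$ as a maximal
subset of $(\frac14\square)^{L'}$ with pairwise root mean square
distances above $2C_2M/|h_{uv}|$. Then $v$ recovers $w$. By comparing
volumes, the codebook has at least $(|h_{uv}|/O(M))^{2L'}$ words. Since
$|h_{uv}|\ge2^{t/\rho}-2$ and $t/\rho\ge C_0\log M$, this is at least
$2^{tL'/\rho}$ when $C_0$ is large.
\end{IEEEproof}

\subsection{Removing the side links}

In Lemma~\ref{lem:cluster}, the loss, the side link traffic and the
number of further bits are all proportional to $t$. The cost of one
further bit is thus independent of $t$. This allows an induction over
the scales of the link strengths.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pos}]
(a) Let $\Pi_0$ be the partition into single nodes. Let $t_k$ be the
largest strength of a crossing link of $\Pi_k$, or $0$ if there is none.
If $t_k\le t_*$, stop and put $d=k$. Otherwise let $\Pi_{k+1}$ consist of
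the connected components, ignoring directions, of the links of strength
at least $t_k$. The number of clusters falls at each step, so
$d\le M-1$.

Put $\beta=2C_1\rho M^6$. We claim that for each $k\le d$ there are
numbers $\mu_k\ge0$ and $0\le\pi_k\le(2\beta)^k-1$ with the following
property. Without any side links, $\mu_kL$ uses of $\sT$ deliver $L$
bits from $i$ to $j$ for every side link $(i,j)$ of $\Pi_k$, and also
$L(\mu_k\bR-\pi_k)^+$ bits of the messages. For $k=0$ take
$\mu_0=\pi_0=0$.

Assume the claim for $k<d$. By balance, each side link of $\Pi_{k+1}$ can
be replaced by a directed path of strength at least $t_k/\rho$. Forward
its $L$ bits along this path, one hop at a time. Each link must carry at
most $M^2L$ bits in all. A hop inside a cluster of $\Pi_k$ uses a side
link of $\Pi_k$. For a crossing link, apply Lemma~\ref{lem:cluster} to
$\Pi_k$ with $t=t_k$, for at most $\rho M^2L/t_k$ channel uses. This
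needs at most $C_1\rho M^3L$ bits on each side link of $\Pi_k$. During
these uses each message falls short of its rate by at most
$C_1\rho M^4L$ bits.

Summing over at most $M^2$ links, both the shortfall and the traffic on
each side link of $\Pi_k$ are at most $\beta L$. Serve each round of that
traffic by the scheme for $k$, which also delivers fresh message bits. A
shared one-time pad makes the traffic uniform and independent of those
bits. The number of rounds is independent of $L$, so the error
probability still vanishes. Since $x^++y^+\ge(x+y)^+$, the shortfalls
add. The claim holds for $k+1$ with $\pi_{k+1}=\beta(1+\pi_k)$.

Now apply Lemma~\ref{lem:cluster} to $\Pi_d$ with $t=t_*$, and serve its
side links in the same way. We use $\sT$ at least $L$ times, and each
message falls short of its rate by at most
\[
 (C_1M^2t_*+C_1Mt_*\pi_d)L\le C_1M^2t_*(2\beta)^{M-1}L
 \le(C\rho M^6)^ML
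\]
bits in total. Dividing by the number of uses proves (a).

(b) We restrict the messages so that the side links carry a constant.
Restrictions of this kind are used for a common source in
\cite{AK2,HEJ,LE1}. Apply Lemma~\ref{lem:cluster} with a single cluster,
$\rho=1$ and $t=t_*$, and fix the shared randomness. The side links carry
at most $\kappa_0L$ bits in all, where $\kappa_0=C_1M^3t_*$. As long as
every $\sigma_j$ is recovered correctly, these bits are a function of
the tuple of messages.

For at least half of the tuples, the probability that some $\sigma_j$ or
some message is decoded wrongly is $o(1)$. Among these tuples there is a
set $\mathcal W$, of density at least $2^{-\kappa_0L-1}$, on which the
function is constant. For tuples in $\mathcal W$ the side links are not
needed.

Reduce each rate by a further $\kappa_0+2$, stopping at zero. Assign to
each value of each reduced message a list of $2^{(\kappa_0+1)L}$
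independent uniform values of the unreduced message. The source finds
the first position at which the entries of its lists form a tuple in
$\mathcal W$, and sends that tuple. Such a position exists with
probability tending to one. The entry sent for a message appears on the
list of another value with probability at most $2^{-L}$. So the
destinations recover the reduced messages. The total loss is
$O(M^3\log M)$.
\end{IEEEproof}

\section{Edge removal in wireline networks}\label{sec:edge}

The edge removal problem \cite{HEJ,JEH} asks whether deleting an edge of
capacity $\lambda$ from a noiseless network lowers each rate by at most
$\lambda$. This is true for linear codes and for a common source
\cite{HEJ,JEH}. It can fail once multiple access channels are allowed
\cite{NELH}. A less demanding version asks only for a loss of
$O(\lambda)$, with a constant depending on the network; compare the
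strong edge removal property of \cite{KK}. This version holds for
undirected networks, and was left open for directed ones in \cite{LE2}.
Both versions are false.

\begin{cor}\label{cor:edge}
There are a directed acyclic wireline network with unit capacity edges
and multiple unicast traffic, one additional edge, and a constant
$\alpha'>0$ with the following property. For arbitrarily small
$\lambda>0$, some rate vector $\bR'$ is achievable when the additional
edge has capacity $\lambda$, but $(\bR'-\lambda^{1-\alpha'})^+$ is not
achievable without that edge.
\end{cor}
\begin{IEEEproof}
Use the network of Proposition~\ref{prop:wire}, with $F$ as the
additional edge. Give every other pipe $e$ unit capacity. Add a filler
message from the tail of $e$ to a new head that hears only $e$. A pipe
with several heads is equivalent to an edge into a new node, followed by
edges from that node to the heads. The resulting network does not depend
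on $\delta$.

Put $\mu=\delta^b/2$, $\lambda=\mu\delta$ and
$\eps=c_0\delta^{7/8}/2$. Let $\bR'$ consist of $\mu\bR$ and the filler
rates $1-\mu c_e$. By Proposition~\ref{prop:wire}(a), it is achievable
when $F$ has capacity $\lambda$.

Suppose that $(\bR'-\mu\eps)^+$ is achievable without $F$. In a code of
length $N$, the number of words on $e$ that are decoded as a given filler
value is on average at most $2^{N\mu(c_e+\eps)+o(N)}$. By Markov's
inequality we can fix all filler values so that these bounds hold up to a
constant factor and the error probability still vanishes. Restricting
each pipe to these words gives $(\bR-\eps)^+\in\cC(\bc+\eps,0)$. This
contradicts Proposition~\ref{prop:wire}(b). Finally,
$\mu\eps\ge\lambda^{1-\alpha'}$ for small $\delta$ if
$\alpha'<1/(8(b+1))$.
\end{IEEEproof}

\section{Concluding remarks}

The bounded gap theorem of \cite{AK1} extends to arbitrary traffic in
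reciprocal networks, and does not extend to arbitrary traffic in directed
networks. Our bounds are not claimed to be sharp. The counterexample is
very large and its exponent $\alpha$ is very small. We do not know
whether the gap on a fixed graph is always $o(n)$. Likewise,
Corollary~\ref{cor:edge} does not decide whether the loss from removing an
edge tends to zero with its capacity.

For reciprocal networks our bound is $M^{O(M)}$, whereas $O(M\log M)$ is
known for a single message \cite{AK2}. It remains to find out whether a
polynomial in $M$ suffices for every traffic pattern.

\end{document}
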